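\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\eps}{\varepsilon}

\title{The sharp high-Mach number limit of the Evans function\\ for isentropic viscous shocks}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine the high-Mach number limit of the Evans function for viscous shocks of the isentropic Navier--Stokes equations with $\gamma$-law pressure (i) in closed form, (ii) uniformly in $\gamma\ge1$, and (iii) with an error bound of optimal order, valid at every amplitude and on the whole closed right half-plane. This sharpens a theorem of Humpherys, Lafitte and Zumbrun, which gives convergence without a rate, for fixed $\gamma$ and bounded frequencies. It also settles the large-$\gamma$ limit. In addition, we find the size of the Evans function up to an absolute constant factor for all values of the parameters, and we compute it exactly for $\gamma=1$. The main idea is to convert the effective-velocity energy identity into an invariant cone for the eigenvalue ODE.
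\end{abstract}

\section{Introduction}

A viscous isentropic gas in one space dimension is described in Lagrangian coordinates by
\begin{equation}
v_t-u_x=0,\qquad u_t+(a_0v^{-\gamma})_x=(u_x/v)_x,
\end{equation}
with specific volume $v$, velocity $u$, and constants $a_0>0$, $\gamma\ge1$. Up to scaling, its viscous shock profiles depend on two parameters: $\gamma$, and the ratio $v_+\in(0,1)$ of the specific volumes behind and ahead of the shock. Each profile has an Evans function $D(\lambda)$, whose zeros are the eigenvalues of the integrated linearized equations. Mascia and Zumbrun \cite{MZ} showed that the profile is nonlinearly orbitally stable if $D$ has no zero in $\Re\lambda\ge0$.

Matsumura and Nishihara \cite{MN} proved stability under a restriction on the amplitude that disappears as $\gamma\to1$. Barker, Humpherys, Rudd and Zumbrun \cite{BHRZ} computed $D$ numerically for $\gamma\in[1,3]$ and Mach numbers $M\le3000$. Humpherys, Lafitte and Zumbrun \cite{HLZ} then treated the limit $M\to\infty$. Their main theorem states that, for fixed $\gamma$ and $v_+\to0$, the function $D$ converges to the Evans function $D^0$ of a pressureless gas, uniformly on compact subsets of $\Re\lambda\ge0$. They proved by an energy estimate that $D^0$ has no zeros there. They also raised the questions of a convergence rate and of the limit $\gamma\to\infty$.

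The qualitative stability problem has since been solved. Matsumura and Wang \cite{MW} treated all amplitudes for certain density-dependent viscosities, and Barker and Zumbrun \cite{BZ} gave a computer-assisted stability proof. Vasseur and Yao \cite{VY} used the effective velocity to prove that every $\gamma$-law shock is stable under small zero-mass perturbations. He and Huang \cite{HH} extended this to convex pressure laws. For the strong-shock limit of the full ideal-gas equations, see \cite{HLyZ,Hu}. These works exclude unstable eigenvalues, but they do not say how large $D$ is. To our knowledge, the convergence theorem of \cite{HLZ} has not been sharpened.

In this paper we give that theorem its optimal form. The Mach number can become large through $v_+\to0$, through $\gamma\to\infty$, or through any mixture of the two. In every case the limit is
\begin{equation}\label{Dinf}
D^\infty(\lambda)=(1+v_+)^{\nu}F(\nu,\nu-1;2\nu;1-v_+),\qquad \nu=\tfrac12+\sqrt{\tfrac14+\lambda},
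\end{equation}
where $F$ is the Gauss hypergeometric function. At $v_+=0$ this gives
\begin{equation}\label{D0}
D^0(\lambda)=\frac{\Gamma(2\nu)}{\Gamma(\nu)\Gamma(\nu+1)} .
\end{equation}
Theorem \ref{main} bounds $\log(D/D^\infty)$ for all $\gamma\ge1$, all $v_+\in(0,1)$ and all $\Re\lambda\ge0$, with an absolute constant. For large $M$ it gives a matching lower bound on every half-disc, and it identifies the first correction. Theorem \ref{uniform} determines $D$ up to a bounded factor over the same range. Theorem \ref{iso} is an exact formula for isothermal shocks of any amplitude.

Our starting point is the energy flux of \cite{VY,HH}. Along the solution that decays at $-\infty$, we show that this flux, suitably normalized, is a supersolution of a logistic equation satisfied by the profile itself. The resulting pointwise bound is uniform in all parameters, and it justifies a WKB approximation up to a bounded factor. To get the sharp rate we split the line into a regular and a singular region, as in \cite{HLZ}. In the regular region we compare the true and pressureless solutions at equal values of the specific volume.

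\section{Preliminaries}

Throughout, $\Re\lambda\ge0$ and $\Lambda=1+|\lambda|$. The constants in $O(\cdot)$, $\lesssim$ and $\asymp$ are absolute unless we say otherwise.

\subsection{Profile equation}

In the scaling of \cite{BHRZ,HLZ}, the shock is at rest and connects $v_-=1$ to $v_+$. The equations are
\[
v_t+v_x-u_x=0,\qquad u_t+u_x+(av^{-\gamma})_x=(u_x/v)_x,\qquad a=v_+^\gamma\frac{1-v_+}{1-v_+^\gamma}.
\]
From now on $v=v(x)$ is the profile, translated so that $v(0)=(1+v_+)/2$. Subscripts $\pm$ denote limits at $\pm\infty$. Set
\[
c^2=\gamma av^{-\gamma-1},\qquad q=vc^2,\qquad h=1-\frac1{1-v}\int_v^1c^2\,dv,\qquad g=(1-v)h .
\]
The profile equation and two of its consequences read
\begin{equation}\label{prof}
v'=-vg,\qquad g'=(v-q)g,\qquad h'=vh(1-c^2-h).
\end{equation}
The Mach numbers ahead of and behind the shock are $M=1/c_-$ and $m=1/c_+$. We have
\[
q_+=\gamma\frac{1-v_+}{1-v_+^\gamma}\in[1,\gamma],\qquad m^2=\frac{v_+}{q_+}.
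\]
We also use
\[
\delta=1-c_-^2,\qquad \beta=\frac{(\gamma+1)(1-v_+)}4,\qquad r=\frac c{c_+}=\Big(\frac{v_+}{v}\Big)^{(\gamma+1)/2}.
\]
Along the profile, $c$ and $q$ increase and $h$ decreases from $\delta$ to $0$. Let $X(x)=\int_0^xh\,dy$. Since $(\log\frac{1-v}{v})'=h$,
\begin{equation}\label{X}
v=\frac1{1+\theta e^{X}},\qquad \theta=\frac{1-v_+}{1+v_+},\qquad x_*:=X(+\infty)=\log\Big(1+\frac1{v_+}\Big).
\end{equation}

\subsection{Eigenvalue equations}

The integrated eigenvalue equations \cite{BHRZ,HLZ} are
\[
\lambda V+V'-U'=0,\qquad \lambda U+U'-(c^2-v'/v^2)V'=U''/v .
\]
Put $z=V'/v$, and let $\Psi=U-z$ be the integrated effective velocity. Then $W=(V,\Psi,z)^T$ satisfies
\begin{equation}\label{sys}
W'=AW,\qquad A=\begin{pmatrix}0&0&v\\0&-\lambda&q\\ \lambda&\lambda&v-q\end{pmatrix}.
\end{equation}
The characteristic polynomial of $A$ is
\begin{equation}\label{char}
P(\mu)=\mu^2(\lambda+\mu+q)-v(\lambda+\mu)^2 .
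\end{equation}

\subsection{Preliminary estimates}

The next two propositions are proved in Appendix \ref{appA}.

\begin{proposition}\label{P1}
For all $\gamma\ge1$ and $0<v_+<1$ the following hold.
\begin{itemize}
\item[(a)] $1-h\le\min\{r,c^2\}$ and $2h\ge\delta+1-c^2$. In particular, $c_+^2\ge1+\delta$.
\item[(b)] $c(0)\le1$ and $c(0)\lesssim m$. For $x\le0$, $(1-v)+(q-q_-)\lesssim\delta e^{\delta x/4}$.
\item[(c)] If $\delta\le1/3$, then $c_+^2\le e^{6\delta}c_-^2$.
\item[(d)] For $x\ge0$, $r'\ge\beta hr$, and $\int_x^\infty v^sh\,dy\lesssim v(x)^s$ for $s=\frac12,1$.
\item[(e)] If $m\le1/2$, then $\beta\asymp q_+$ and $\int_0^\infty vrh\,dx\lesssim m^2x_*$.
\item[(f)] $M^{-1}\le m\le(2\log M)^{-1/2}$. Thus $M\to\infty$ if and only if $m\to0$.
\end{itemize}
\end{proposition}

\begin{proposition}\label{P2}
Let $\lambda\ne0$, $0<v\le1$ and $q=vc^2>0$. Then $A$ has one eigenvalue $\mu=\mu(v,q)$ with positive real part and two with negative real part. Put
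\[
\kappa=1+\lambda/\mu,\qquad \tau=\lambda/v,\qquad k=(1+c^2+|\tau|)^{1/2}.
\]
Then
\begin{gather}
\kappa^2=c^2+\frac{\tau\kappa}{\kappa-1},\qquad \mu=v\kappa-\frac q\kappa,\label{kap}\\
|\arg\kappa|\le\frac\pi4,\qquad \Re\kappa\ge\max\{1,c\},\qquad \Im\kappa\,\Im\lambda\ge0,\qquad \frac k2\le|\kappa|\le2k,\label{sector}\\
|\partial_v\mu|\lesssim\sqrt{\Lambda/v},\qquad |\partial_q\mu|\lesssim(1+|\tau|)k^{-3}\le k^{-1}.\label{dmu}
\end{gather}
Along the profile, $k$ increases, $r\le k/k_+$, $|\kappa'|\lesssim k'$, and
\begin{equation}\label{mutail}
|\mu-\mu_-|\lesssim\sqrt\Lambda\,\delta e^{\delta x/4}\quad(x\le0),\qquad
|\mu-\mu_+|\lesssim\sqrt{\Lambda v}\,h\quad(x\ge0).
\end{equation}
\end{proposition}

By continuity, $\mu(v,0)=\frac12(v+\sqrt{v^2+4\lambda v})$. In particular, $\mu(1,0)=\nu$.

\subsection{Evans function formulation}

By \eqref{kap}, the vectors $(1,c^2/\kappa,\mu/v)^T$ and $(1,1/\kappa,1/(\kappa-1))$ are right and left eigenvectors of $A$ for $\mu$. Let $W$ be the solution of \eqref{sys} with
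\[
e^{-\mu_-x}W\to(1,c_-^2/\kappa_-,\mu_-)^T\qquad(x\to-\infty),
\]
and define
\begin{equation}\label{Ddef}
D(\lambda)=\lim_{x\to+\infty}e^{-\mu_+x}\Big(V+\frac{\Psi}{\kappa_+}+\frac{z}{\kappa_+-1}\Big).
\end{equation}
This is the pairing of $W$ with the adjoint solution that decays at $+\infty$, which is the form of the Evans function used in \cite{HLZ}. It is analytic in $\lambda$. By the gap lemma \cite{GZ} it extends analytically to $\lambda=0$, where $\mu_-=\delta$, $\mu_+=0$ and $\kappa_+=c_+$. We therefore prove all estimates for $\lambda\ne0$ and extend them by continuity. Logarithms of Evans functions are the continuous branches that are real for $\lambda\ge0$.

\section{Description of the main results}

\subsection{Limiting equations}

Setting $q=0$ and $\Psi=0$ in \eqref{sys} gives the pressureless system
\begin{equation}\label{sys0}
\partial_XV_0=vU_0,\qquad \partial_XU_0=\lambda V_0+vU_0,\qquad v=(1+\theta e^X)^{-1},\quad X\in\mathbb R .
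\end{equation}
With $v$ as the independent variable, this becomes $v(1-v)^2\partial_v^2V_0=\lambda V_0$. Since $\lambda=\nu(\nu-1)$, a power series in $1-v$ gives the solution with $V_0\sim e^{\nu X}$ at $-\infty$:
\begin{equation}\label{V0}
V_0=\Big(\frac{1-v}\theta\Big)^{\nu}F(\nu,\nu-1;2\nu;1-v),\qquad
K_0:=\frac{U_0}{V_0}=\nu\,\frac{F(\nu+1,\nu-1;2\nu;1-v)}{F(\nu,\nu-1;2\nu;1-v)} .
\end{equation}

\subsection{Limiting Evans function}

The function \eqref{Dinf} is $D^\infty=V_0(x_*)$. It does not depend on $\gamma$. For $v_+=0$ we have $\theta=1$ and $x_*=\infty$. The function $D^0$ of \cite{HLZ} is the limit of $V_0+(1+\lambda)^{-1}\partial_XV_0$ as $X\to+\infty$, once their mode at $-\infty$ is normalized as above. This limit is $V_0(+\infty)$, and Gauss's summation formula gives \eqref{D0}.

\subsection{Physical interpretation}

For large $M$ the profile is close to $\max\{v_+,(1+\theta e^x)^{-1}\}$. The gas is pressureless until it reaches the volume $v_+$ at $x=x_*$, and it is incompressible afterwards. This is the partially congested front that Dalibard and Perrin \cite{DP} obtained from a singular pressure law. The function $D^\infty$ is the Evans function of the pressureless phase with the boundary condition $V=0$ at the interface.

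\subsection{Analytical results}

Define the increasing function
\begin{equation}\label{omega}
\omega(R)=(1+R)\sqrt{\frac{v_+}{1+R+q_+}}\;\log\Big(1+\min\Big\{1+R,\frac1{v_+}\Big\}\Big),\qquad R\ge0 .
\end{equation}

\begin{theorem}\label{main}
There are absolute constants $C,M_0,\omega_0>0$ such that the following hold for all $\gamma\ge1$ and $0<v_+<1$.
\begin{itemize}
\item[(i)] On $\Re\lambda\ge0$, neither $D$ nor $D^\infty$ vanishes, and
\[
\Big|\log\frac{D(\lambda)}{D^\infty(\lambda)}\Big|\le C\,\omega(|\lambda|).
\]
\item[(ii)] If $M\ge M_0$, then for every $R\ge0$,
\[
\max_{|\lambda|\le R,\ \Re\lambda\ge0}\Big|\log\frac{D(\lambda)}{D^\infty(\lambda)}\Big|\ge C^{-1}\omega(R).
\]
\item[(iii)] If $\omega=\omega(|\lambda|)\le\omega_0$, then
\[
\log\frac{D(\lambda)}{D^\infty(\lambda)}=\frac{K_0(x_*)-\lambda x_*}{\kappa_+}+O(\omega^2\log^2\omega).
\]
\end{itemize}
\end{theorem}

\begin{corollary}\label{C1}
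Along any sequence of shocks with $M\to\infty$ and any sequence of radii $R$, the ratio $D/D^\infty$ tends to $1$ uniformly on $\{|\lambda|\le R,\ \Re\lambda\ge0\}$ if and only if $\omega(R)\to0$. For fixed $R$ the error is of exact order $m$, uniformly in $\gamma$.
\end{corollary}

\begin{proof}
Use (i), (ii), and the fact that $\omega(R)$ is comparable to $m$ for fixed $R$.
\end{proof}

For fixed $v_+$ and $\gamma\to\infty$, the rate is thus $\gamma^{-1/2}$. For fixed $\gamma$ and $v_+\to0$ it is $v_+^{1/2}$, and the condition $\omega(R)\to0$ becomes $(1+R)v_+\log^2v_+\to0$; see \eqref{F2}. In particular, convergence is never uniform on the whole half-plane.

\begin{corollary}\label{C2}
Fix $\gamma\ge1$ and let $\psi=\Gamma'/\Gamma$. As $v_+\to0$, uniformly on compact subsets of $\Re\lambda\ge0$,
\[
D(\lambda)=\frac{\Gamma(2\nu)}{\Gamma(\nu)\Gamma(\nu+1)}
\Big[1+\sqrt{\frac{v_+}{\gamma+\lambda}}\,\big(1-2\lambda(\psi(\nu)-\psi(1))\big)+O(v_+\log^2v_+)\Big].
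\]
\end{corollary}

\begin{remark}
A fixed translation of the profile, or another algebraic normalization of the eigenvectors, changes the coefficient of $\sqrt{v_+}$ only by an algebraic function of $\lambda$. It cannot remove the digamma term, so the rate is not an artifact of these choices.
\end{remark}

The next theorem describes $D$ also where it is far from $D^\infty$. Let
\[
I(\lambda)=\int_{-\infty}^0(\mu-\mu_-)\,dx+\int_0^\infty(\mu-\mu_+)\,dx .
\]

\begin{theorem}\label{uniform}
For all $\gamma\ge1$, $0<v_+<1$ and $\Re\lambda\ge0$, we have $D(\lambda)\ne0$ and
\[
\log D(\lambda)=I(\lambda)+\frac14\log\Big(v_++\frac1{1+|\lambda|}\Big)+O(1).
\]
In particular, $e^{-C\sqrt{1+|\lambda|}}\le|D(\lambda)|\le e^{C\sqrt{1+|\lambda|}}$ with an absolute constant $C$.
\end{theorem}

The absence of unstable eigenvalues is known \cite{VY,HH}. What is new here is the two-sided bound, which is uniform from the weak-shock limit to $M=\infty$.

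\begin{theorem}\label{iso}
Let $\gamma=1$, $0<v_+<1$ and $\lambda\ne0$. Write the eigenvalues of $A_\pm$ as $(1-v_+)\alpha_j^\pm$, $j=1,2,3$, with $\Re\alpha_1^\pm>0$. Then
\[
D(\lambda)=\frac{(1-v_+)^2}{v_+\kappa_+(\kappa_+-1)\mu_-}\prod_{j=2,3}
\frac{\Gamma(1+\alpha_1^--\alpha_j^-)\,\Gamma(1+\alpha_1^+-\alpha_j^+)}
{\Gamma(\alpha_1^--\alpha_j^+)\,\Gamma(1+\alpha_1^+-\alpha_j^-)} .
\]
\end{theorem}

Theorem \ref{iso} is proved in Appendix \ref{appB}, independently of the other two.

\section{Uniform bounds}\label{secU}

\subsection{An invariant cone}

Define
\[
K=U/V,\qquad \zeta=z/V,\qquad \eta=\Psi/V,\qquad \phi=2\Re K-1-|\eta|^2/c^2 .
\]
Then $K=\zeta+\eta$, and \eqref{sys} gives
\begin{equation}\label{ric}
(\log V)'=v\zeta,\qquad K'=\lambda-v\zeta(K-1),\qquad \eta'=-(\lambda+q+v\zeta)\eta+qK .
\end{equation}

\begin{lemma}\label{cone}
The function $V$ never vanishes, and $\phi\ge h$. Consequently,
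\begin{equation}\label{conseq}
2\Re K\ge1+h,\qquad |\eta|^2\le2c^2|K|,\qquad 2\Re\zeta\ge h+1-c^2 .
\end{equation}
If $h(x)\ge1/2$ and $y\le x$, then
\begin{equation}\label{Kgrow}
|K(x)-1|\le\sqrt2\,\big(|K(y)-1|+|\lambda|(x-y)\big),\qquad |K(x)|\lesssim\Lambda(1+\max\{x,0\}).
\end{equation}
\end{lemma}

\begin{proof}
Let $\Phi=2\Re(U\bar V)-|V|^2-c^{-2}|\Psi|^2$. This is the energy flux of \cite{VY,HH}. By \eqref{sys},
\[
\Phi'=2\Re\lambda\,(|V|^2+c^{-2}|\Psi|^2)+2v|z|^2-(c^{-2})'|\Psi|^2\ge2v|z|^2 .
\]
Since $\Phi(-\infty)=0$ and $z\ne0$ near $-\infty$, we have $\Phi>0$. Hence $V\ne0$ and $\phi=\Phi/|V|^2>0$.

Maximizing over $\eta$ gives $\phi\le2\Re\zeta+c^2-1$. With $|\zeta|^2\ge2\phi\Re\zeta-\phi^2$, it follows that
\[
\phi'\ge2v|\zeta|^2-2v\phi\Re\zeta\ge2v\phi(\Re\zeta-\phi)\ge v\phi(1-c^2-\phi).
\]
By \eqref{prof}, $h$ satisfies this relation with equality, and so $(g(1/\phi-1/h))'\le0$. As $x\to-\infty$ we have $g\to0$, $h\to\delta$, and
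\[
\phi\to2\Re\kappa_--1-c_-^2/|\kappa_-|^2\ge\delta .
\]
Thus $\phi\ge h$, and \eqref{conseq} follows.

The last inequality in \eqref{conseq} says that $2v\Re\zeta\ge(\log((1-v)^2h))'$. By \eqref{ric},
\[
\big((1-v)\sqrt h\,|K-1|\big)'\le|\lambda|(1-v)\sqrt h .
\]
Integrating from $y$ gives the first bound in \eqref{Kgrow}. For $x\le0$ we have $(\log(1-v))'=vh\ge1/4$ on $(-\infty,x]$, so integrating from $-\infty$ gives $|K-1|\lesssim|\lambda|$. These two estimates imply the second bound.
\end{proof}

\subsection{High-frequency tracking}

For a large absolute constant $R_1$, consider the half-line (possibly empty)
\[
\mathcal H=\{x:\ q\le1,\ \Lambda v\ge R_1\}.
\]
Let $x_1=\sup\mathcal H$ if $0\in\mathcal H$, and $x_1=0$ otherwise. In the second case $\Lambda<2R_1$, because $q(0)\le1$. If $x_1<\infty$, then
\begin{equation}\label{alt}
\text{either}\quad\Lambda v(x_1)\le R_1,\qquad\text{or}\quad q(x_1)=1\ \text{ and }\ v(x_1)=q_+^{1/\gamma}v_+\le\tfrac32v_+ .
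\end{equation}
In all cases $v(x_1)\asymp v_++\Lambda^{-1}$.

\begin{lemma}\label{track}
If $R_1$ is large enough, then on $\mathcal H$ both $K/\sqrt\tau$ and $\kappa/\sqrt\tau$ equal $1+O((\Lambda v)^{-1/4})$ and lie within $1/4$ of $1$. If $x\ge x_1$ and $h(x)\ge1/2$, then
\begin{equation}\label{Kafter}
|K(x)|\lesssim\sqrt{\Lambda/v(x_1)}+|\lambda|(x-x_1).
\end{equation}
\end{lemma}

\begin{proof}
By \eqref{kap}, $\kappa^2/\tau=1+q/\lambda+1/(\kappa-1)$. This gives the claim for $\kappa$. For $Y=K/\sqrt\tau$, \eqref{ric} gives
\[
Y'=\sqrt{\lambda v}\,(1-Y^2)+(v-g/2)Y+v\eta\,(Y-\tau^{-1/2}).
\]
Put $S=|\lambda v|^{1/2}$. While $|Y-1|\le1/4$, we have $\Re(\sqrt{\lambda v}\,(1+Y))\ge S$, and $v|\eta|\le(2qv|K|)^{1/2}\lesssim\sqrt S$ by \eqref{conseq}. Hence
\[
|Y-1|'\le-S|Y-1|+C\sqrt S .
\]
The function $S^{-1/2}$ increases with $x$, and $K(-\infty)=\kappa_-$. So a fixed multiple of $S^{-1/2}$ is an upper barrier for $|Y-1|$. It stays below $1/4$ on $\mathcal H$ if $R_1$ is large. Finally, \eqref{Kafter} follows from \eqref{Kgrow} with $y=x_1$.
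\end{proof}

Both lemmas hold for \eqref{sys0}, with the same proofs. One replaces $x$ by $X$, sets $h=1$ and $c=q=\eta=0$, and omits the terms containing $c^{-2}$. In particular, $V_0\ne0$ and $\Re K_0\ge1$. Moreover, $\Re K_0\gtrsim\sqrt{\Lambda/v}$ where $\Lambda v\ge R_1$. We write $X_1$ for the analogue of $x_1$; it satisfies $\Lambda v(X_1)\le R_1$.

\subsection{Proof of Theorem \ref{uniform}}

Let $N=\kappa-1+K-\eta/\kappa$. Then $NV=(\kappa-1)V+(1-1/\kappa)\Psi+z$ is the pairing of $W$ with a left eigenvector of $A(x)$. Therefore
\begin{equation}\label{NV}
(NV)'=\mu NV+\kappa'(1+\eta/\kappa^2)V .
\end{equation}
Completing a square, we find
\[
2\Re N=\phi+\Big(2\Re\kappa-1-\frac{c^2}{|\kappa|^2}\Big)+\Big|\frac\eta c-\frac c{\bar\kappa}\Big|^2 .
\]
By Lemma \ref{cone} and \eqref{sector}, the first two terms add up to at least $h+2\max\{c-1,0\}$. By Proposition \ref{P1}(a) this is at least $\delta/2$. Also $|1+\eta/\kappa^2|\le2+|\eta/c-c/\bar\kappa|$. Thus
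\begin{equation}\label{Nlow}
\Re N>0,\qquad |1+\eta/\kappa^2|\lesssim|N|/\delta .
\end{equation}
Define
\[
G(x)=\log V+\log N-\log(\kappa-1)-\mu_-x-\int_{-\infty}^x(\mu-\mu_-)\,dy .
\]
Here $\log V-\mu_-x\to0$ at $-\infty$, and the other logarithms are principal values. By \eqref{NV} and \eqref{Nlow}, $G$ has a finite limit at $+\infty$. So $D\ne0$ and $\log D=I+G(+\infty)$. It remains to show that $G(+\infty)=\frac14\log v(x_1)+O(1)$.

Fix a large absolute constant $L\ge4$, and take $R_1\ge L^2$. Let $x_0\in[-\infty,\infty]$ be the supremum of the set $\{k<L\}$.

\medskip
\emph{Step 1: $G(x_0)=O(1)$.}
We have $N_-=2\kappa_--1-c_-^2/\kappa_-^2$. By \eqref{sector},
\[
\Re N_-\ge2\Re(\kappa_--1)+\delta,\qquad |\Im N_-|\ge2|\Im\kappa_-|,\qquad |N_-|\le4|\kappa_--1|+\delta .
\]
So $|N_-|\asymp|\kappa_--1|+\delta$. This proves the claim if $x_0=-\infty$.

Otherwise $k(x_0)-k_-\lesssim\delta$. This is trivial for $\delta\ge1/3$, and for $\delta\le1/3$ it follows from $k_+/k_-\le c_+/c_-$ and Proposition \ref{P1}(c). Now \eqref{NV}, \eqref{Nlow} and $|\kappa'|\lesssim k'$ give
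\[
G(x_0)=\log N_--\log(\kappa(x_0)-1)+O(1),\qquad |\kappa(x_0)-\kappa_-|\lesssim\delta .
\]
Furthermore $|\kappa(x_0)-1|\gtrsim\delta$. Indeed, $|\kappa(x_0)|\ge2$ if $x_0<\infty$, and $\Re\kappa_+\ge\sqrt{1+\delta}$. Hence $|\kappa(x_0)-1|\asymp|N_-|$, as required.

\medskip
\emph{Step 2: the equation for $G$ on $x\ge x_0$.}
Since $\Re K>0$ and $|\arg\kappa|\le\pi/4$, we have $|\kappa+K|\asymp k+|K|$. By \eqref{conseq},
\[
|\eta/\kappa|\le\sqrt{2|K|}\lesssim k^{-1/2}|\kappa+K| .
\]
For $L$ large, \eqref{NV} therefore gives
\begin{equation}\label{Gp}
G'=-\frac{\kappa'}{\kappa-1}\,\frac{K-(2\kappa-1)\eta/\kappa^2}{N}
=-\frac{\kappa'}\kappa\Big(\frac K{\kappa+K}+O(k^{-1/2})\Big).
\end{equation}
The error term has integral $O(1)$, and $|G'|\lesssim k'/k$.

\medskip
\emph{Step 3: the region $x_0\le x\le x_1$.}
If $0\notin\mathcal H$, then $k\lesssim1$ there. So $G$ changes by $O(1)$, while $\log v(x_1)=O(1)$.

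If $0\in\mathcal H$, then $k_-^2\ge\Lambda\ge L^2$ and $x_0=-\infty$. By Lemma \ref{track},
\[
\frac K{\kappa+K}=\frac12+O((\Lambda v)^{-1/4}).
\]
Since $k'/k\lesssim|v'|/v+q'/\Lambda$ on $\mathcal H$, the error again contributes $O(1)$. Thus
\[
G(x_1)=-\tfrac12\log(\kappa(x_1)/\kappa_-)+O(1)=\tfrac14\log v(x_1)+O(1).
\]

\emph{Step 4: the region $x\ge\max\{x_0,x_1\}$.}
The part where $k\ge k_+/2$ contributes $O(1)$. Suppose that $k(x_2)=k_+/2$ for some $x_2>x_1$. On $[x_1,x_2]$ we have $r\le1/2$ and hence $h\ge1/2$. By \eqref{Kafter}, $|K|\lesssim k(x_1)+|\lambda|(x-x_1)$ there. Integration by parts gives
\[
\int_{x_1}^{x_2}\frac{|K|k'}{k^2}\,dx\lesssim1+\int_{x_1}^{x_2}\frac{|\lambda|}k\,dx .
\]
In the first case of \eqref{alt}, the last integral is at most $2\int_{x_1}^\infty\sqrt{\Lambda v}\,h\,dx\lesssim1$, by Proposition \ref{P1}(d).

In the second case, $1+|\tau_+|\le\frac32k(x_1)^2\le\frac38k_+^2$. Hence $|\tau_+|\le c_+^2$, that is, $|\lambda|\le q_+$. Also $c(x_1)\ge1$, so $m\le1/2$. Using $k\ge c$ and $c'\ge\beta c/2$, we bound the integral by $2q_+/\beta\lesssim1$. By \eqref{Gp}, $G$ changes by $O(1)$ in this region.

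This proves the formula for $\log D$. Finally, \eqref{mutail} and Proposition \ref{P1}(d) give $|I|\lesssim\sqrt\Lambda$. \qed

\section{Boundary-layer analysis}

We now compare $D$ with $D^\infty$ directly. Put
\[
\ell=\log(e/m),\qquad \eps=\Lambda m^2\ell^2,\qquad \sigma=\Lambda x_*/k_+ .
\]

\begin{proposition}\label{BL}
If $\eps$ and $\sigma$ are below a sufficiently small absolute constant, then
\[
\log\frac D{D^\infty}=\frac{K_0(x_*)-\lambda x_*}{\kappa_+}+O(\eps+\sigma^2).
\]
\end{proposition}

We assume this hypothesis throughout the section. Then $m$ is small, $\delta\ge3/4$, $\beta\asymp q_+$, $v_+/\beta\asymp m^2$ and $\log2\le x_*\le2\ell$. Let $\bar x>0$ be the point where $r=1/2$. We call $x\le\bar x$ the regular region and $x\ge\bar x$ the singular region. In the regular region $h\ge1/2$, so $\bar x\le2x_*$. For $x\le0$, Proposition \ref{P1}(a),(b) gives $q+(1-h)\lesssim m^2$.

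\subsection{The regular region}

\begin{lemma}\label{apriori}
For $x\le\bar x$ and $X\le x_*$, respectively,
\begin{equation}\label{Kb}
|K|,\ |K_0|\lesssim\min\{\Lambda x_*,\sqrt{\Lambda/v}\}.
\end{equation}
Moreover, $|\eta|\lesssim m^2\sqrt\Lambda$ for $x\le0$, and $|\eta|\lesssim\Lambda(m^2+x_*r)$ on $[0,\bar x]$.
\end{lemma}

\begin{proof}
The bound $\Lambda x_*$ is \eqref{Kgrow}. For $x\le x_1$, the bound $\sqrt{\Lambda/v}$ follows from Lemma \ref{track}, or from \eqref{Kgrow} if $\Lambda<2R_1$.

For $x_1\le x\le\bar x$, it suffices by \eqref{Kafter} to show that $\int_{x_1}^{\bar x}\sqrt{\Lambda v}\,dx\lesssim1$. In the first case of \eqref{alt} this is Proposition \ref{P1}(d). In the second case $r(x_1)\ge m$, so $\bar x-x_1\le2\ell/\beta$. The integral is then $O(\sqrt{\Lambda v_+}\,\ell/q_+)=O(\sqrt\eps)$. For $K_0$ only the first case occurs.

By \eqref{ric} and \eqref{conseq},
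\[
|\eta|'\le-\tfrac12(v+q)|\eta|+q|K| .
\]
This gives the bound on $\eta$ for $x\le0$. On $[0,\bar x]$ we use $q\le q_+r$ and $r'\ge\beta r/2$, which give $\int_0^xq\,dy\lesssim r(x)$.
\end{proof}

\begin{lemma}\label{regular}
We have
\[
V(\bar x)=D^\infty\,(1+O(\eps)),\qquad K(\bar x)-\lambda\bar x=K_0(x_*)-\lambda x_*+O(\Lambda x_*\eps).
\]
\end{lemma}

\begin{proof}
Evaluate $V_0$ and $K_0$ at $X(x)$. By \eqref{X}, the two systems then have the same coefficient $v$. Put
\[
E=K-K_0,\qquad \rho=\Lambda x_*v(1-h)+v|\eta| .
\]
By Lemma \ref{apriori} and Proposition \ref{P1}(a),(e),
\begin{equation}\label{rho}
\rho\lesssim\Lambda x_*m^2\quad(x\le0),\qquad \int_0^{\bar x}\rho\,dx\lesssim\eps .
\end{equation}

\emph{Estimate of $E$.} From \eqref{ric} and $K_0'=h(\lambda+vK_0(1-K_0))$,
\[
E'=-hv(K+K_0-1)E+f,\qquad f=(1-h)\big(\lambda+vK(1-K)\big)+v\eta(K-1).
\]
Since $\Re K\ge1/2$ and $\Re K_0\ge1$, this and \eqref{Kb} give
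\[
|E|'\le-\tfrac14v\Re K_0\,|E|+|f|,\qquad |f|\lesssim\Lambda(1-h)+\sqrt{\Lambda v}\,|\eta| .
\]
In particular, $|E|\lesssim\Lambda m^2$ for $x\le0$. For $0\le x\le\bar x$ we claim that
\[
J(x):=\int_x^{\bar x}v(y)\exp\Big(-\frac14\int_x^yv\Re K_0\Big)dy\lesssim\min\{v(x),\sqrt{v(x)/\Lambda}\}.
\]
The first bound is Proposition \ref{P1}(d), and it implies the second if $\Lambda v(x)\le R_1$. If $\Lambda v(x)>R_1$, split the integral where $\Lambda v(y)=R_1$. Before that point $\Re K_0\gtrsim\sqrt{\Lambda/v(x)}$, so this part is $O(\sqrt{v(x)/\Lambda})$. The remaining part is $O(1/\Lambda)$ by the first bound. This proves the claim.

Thus $|f|J\lesssim\rho$. By Duhamel's formula and Fubini's theorem,
\begin{equation}\label{Eint}
\int_0^{\bar x}v|E|\,dx\le|E(0)|J(0)+\int_0^{\bar x}|f|J\,dx\lesssim\eps .
\end{equation}

\emph{Normalization at $-\infty$.} We have $|A_-|\lesssim\Lambda$, and $\Re\mu_-\ge\delta\ge3/4$ by \eqref{kap} and \eqref{sector}. The other eigenvalues of $A_-$ lie in the left half-plane. Newton's interpolation formula for the matrix exponential therefore gives $|e^{(A_--\mu_-)t}|\lesssim\Lambda^2$ for $t\ge0$. Also $|A-A_-|\lesssim e^{x/8}$ for $x\le0$. The Volterra equation for $e^{-\mu_-x}W$ now yields
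\[
V=e^{\mu_-x}\big(1+O(\Lambda^3e^{x/8})\big)
\]
wherever the error term is small. In the same way, $V_0=e^{\nu X}(1+O(\Lambda^3e^{X/8}))$.

Take $x=-64\ell$. Here $X=x+O(m^2\ell)$, and both errors are $O(m^2)$ because $\Lambda\le m^{-2}$. By \eqref{dmu}, $|\mu_--\nu|\lesssim q_-\le m^2$. So $\log(V/V_0)=O(\eps)$ at this point.

\emph{Integration up to $\bar x$.} By \eqref{ric} and \eqref{Kb},
\begin{align*}
(\log(V/V_0))'&=vE-v\eta+(1-h)vK_0=O(v|E|+\rho),\\
(E-\lambda(x-X))'&=vE(1-K-K_0)+(1-h)vK_0(1-K_0)+v\eta(K-1)\\
&=O\big(\Lambda x_*(v|E|+\rho)\big).
\end{align*}
Integrate the first equation from $-64\ell$ and the second from $0$. By \eqref{rho} and \eqref{Eint}, we obtain the lemma with $X(\bar x)$ in place of $x_*$ as the point of evaluation of $V_0$ and $K_0-\lambda X$.

Finally, $x_*-X(\bar x)=\int_{\bar x}^\infty h\,dx\le\beta^{-1}\log2$ by Proposition \ref{P1}(d), and $v\le2v_+$ on this interval. Across it, $\log V_0$ changes by $O(\Lambda x_*v_+/\beta)=O(\eps)$, and $K_0-\lambda X$ changes by $O(\Lambda x_*\eps)$.
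\end{proof}

\subsection{The singular region}

\begin{lemma}\label{singular}
We have $D=e^{-\mu_+\bar x}V(\bar x)\big(1+K(\bar x)/\kappa_++O(\eps)\big)$.
\end{lemma}

\begin{proof}
For $x\ge\bar x$, the inequality $r'\ge\beta r(1-r)$ gives $1-r\le e^{-\beta(x-\bar x)}$. Also
\[
v\le2v_+,\qquad v-v_+\le v(1-r),\qquad q_+-q\le q_+(1-r^2).
\]
Let $w=V+\Psi/\kappa_++z/(\kappa_+-1)$. By \eqref{sys},
\begin{equation}\label{wplus}
w'-\mu_+w=\frac{\kappa_+z}{\kappa_+-1}\Big(v-v_++\frac{q_+-q}{\kappa_+^2}\Big)=O\big(v_+e^{-\beta(x-\bar x)}|z|\big).
\end{equation}
To bound $z$, put $B(x)=\max\{|\Psi(\bar x)|,\sup_{[\bar x,x]}|U|\}$. The equation $\Psi'=-(\lambda+q)\Psi+qU$ gives $|\Psi|\le B$, and so $|z|\le2B$. Therefore
\[
|V|'\le4v_+B,\qquad B'\le\Lambda|V|+4v_+B .
\]
Since $\Lambda m^2$ is small, $Q=B+4\Lambda|V|/\beta$ satisfies $Q'\le\beta Q/2$. By Lemma \ref{apriori}, $Q(\bar x)\lesssim\Lambda x_*|V(\bar x)|$. Integrating \eqref{wplus} and using $\Re\mu_+\ge0$, we obtain
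\[
|e^{\mu_+\bar x}D-w(\bar x)|\lesssim\Lambda x_*(v_+/\beta)|V(\bar x)|\lesssim\eps|V(\bar x)| .
\]
At $\bar x$ we have $w/V=1+K/\kappa_++\zeta/(\kappa_+(\kappa_+-1))$, and the last term is $O(\Lambda x_*m^2)=O(\eps)$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{BL}]
We have $|K(\bar x)/\kappa_+|\lesssim\sigma$ and $\mu_+\bar x=\lambda\bar x/\kappa_++O(\eps)$. Lemmas \ref{regular} and \ref{singular} give the formula for the principal logarithm. Since $\eps$ and $\sigma$ increase with $|\lambda|$, the ratio $D/D^\infty$ stays near $1$ on the segment $[0,\lambda]$. So the principal logarithm is the continuous branch.
\end{proof}

\section{Proof of the main theorem}

\subsection{Comparison of the small parameters}

Write $\omega=\omega(|\lambda|)$ and $L_*=\log(1+\min\{\Lambda,1/v_+\})$. Since $k_+^2\asymp(\Lambda+q_+)/v_+$ and $\Lambda+q_+\le2\Lambda q_+$,
\begin{equation}\label{F1}
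\omega\asymp\Lambda L_*/k_+\gtrsim\sqrt\Lambda\,mL_*,\qquad \sigma\gtrsim\sqrt\Lambda\,mx_* .
\end{equation}
If $\Lambda\ge1/v_+$, then $x_*=L_*$. Otherwise $x_*\le L_*+\log(1/(\Lambda v_+))$ and $\omega\le L_*\sqrt{\Lambda v_+}$, so that $x_*\le L_*+2\log(L_*/\omega)$. In both cases
\begin{equation}\label{F2}
\omega\lesssim\sigma\lesssim\omega\log(2+1/\omega).
\end{equation}

Suppose now that $\omega$ is small. We claim that $s:=\sqrt\Lambda\,m$ satisfies $s\log(1+\Lambda)\lesssim\omega$. For $\Lambda\le1/v_+$ this is \eqref{F1}. For $\Lambda>1/v_+$ we have $\omega\gtrsim\sqrt{\Lambda/(\Lambda+q_+)}$. This forces $\Lambda\le q_+$, and then $\omega\gtrsim\Lambda m$. The claim follows, and it gives
\begin{equation}\label{F3}
\sqrt\eps=s\big(\log(e/s)+\tfrac12\log\Lambda\big)\lesssim\omega\log(1/\omega).
\end{equation}
Part (iii) of Theorem \ref{main} follows from Proposition \ref{BL}, \eqref{F2} and \eqref{F3}.

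\subsection{The upper bound}

\emph{The case $\omega\le\omega_0$.} By (iii) and \eqref{F1}, it suffices to prove that
\[
|K_0(x_*)-\lambda x_*|\lesssim\Lambda L_* .
\]
For $\Lambda\ge1/v_+$ this follows from \eqref{Kb}. Otherwise $0\le X_1\le x_*$ and $X_1\lesssim L_*$. On $[X_1,x_*]$, \eqref{Kafter} and \eqref{X} give
\[
|K_0|\lesssim\Lambda(1+X-X_1),\qquad v\lesssim\Lambda^{-1}e^{-(X-X_1)/4}.
\]
Hence $\partial_X(K_0-\lambda X)=vK_0(1-K_0)$ has integral $O(\Lambda)$ over this interval, which proves the bound.

In particular, $\log D\to\log D^\infty$ as $\gamma\to\infty$ with $v_+$ and $\lambda$ fixed. By Theorem \ref{uniform}, $|\log D^\infty|\lesssim\sqrt\Lambda$.

\medskip
\emph{The case $\omega\ge\omega_0$.} If $m\ge1/2$, then $|\log D|+|\log D^\infty|\lesssim\sqrt\Lambda\lesssim\omega$. So let $m\le1/2$. Put $\mu^0=\mu(v,0)$ and
\[
I^\infty=\int_{-\infty}^0(\mu^0-\nu)\,dX+\int_0^{x_*}\mu^0\,dX .
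\]
This does not depend on $\gamma$. Since $dX=h\,dx$,
\begin{align*}
I-I^\infty+\mu_+x_*={}&\int_{-\infty}^0\Big((1-h)(\mu-\mu_-)+h\big[(\mu-\mu_-)-(\mu^0-\nu)\big]\Big)dx\\
&+\int_0^\infty\Big((1-h)(\mu-\mu_+)+h(\mu-\mu^0)\Big)dx .
\end{align*}
We estimate the four terms in order, using \eqref{dmu}, \eqref{mutail} and Proposition \ref{P1}.
\begin{itemize}
\item The first contributes $O(m^2\sqrt\Lambda)$.
\item The square bracket is $O(\min\{m^2,\sqrt\Lambda\,e^{x/8}\})$, so the second contributes $O(m\Lambda^{1/4})$.
\item The third is $O(r\sqrt{\Lambda v}\,h)=O(\sqrt{\Lambda v_+r}\,h)$. Since $r'\ge\beta hr$, it contributes $O(\sqrt{\Lambda v_+}/q_+)$.
\item We have $|\mu-\mu^0|\lesssim\sqrt{vq}=vr/m$, so the fourth contributes $O(mx_*)$.
\end{itemize}
In particular, $I\to I^\infty$ as $\gamma\to\infty$. Passing to the limit in Theorem \ref{uniform} gives
\[
\log D^\infty=I^\infty+\tfrac14\log(v_++\Lambda^{-1})+O(1).
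\]
We subtract this from the formula for $\log D$ and use \eqref{F1}. For every $\lambda$ and every $m\le1/2$, the result is
\begin{equation}\label{large}
\log\frac D{D^\infty}=-\mu_+x_*+O\Big(1+\frac\sigma{x_*\sqrt{q_+}}+\frac\sigma{\Lambda^{1/4}}\Big).
\end{equation}
Since $|\mu_+|x_*\lesssim\sigma$, and $\sigma\lesssim\omega$ for $\omega\ge\omega_0$ by \eqref{F2}, this completes the proof of (i).

\subsection{The lower bound}

We choose a large constant $R_0$, then a small constant $\omega_1\le\omega_0$, and then $M_0$. By Proposition \ref{P1}(f), $m$ is as small as we wish.

If $R\le R_0$, then $\omega(R)\asymp m$. At $\lambda=0$ we have $K_0\equiv1$ and $\kappa_+=1/m$. So (iii) gives $\log(D/D^\infty)=m+O(m^2\log^2m)$, which proves (ii) in this case.

Now let $\lambda\ge R_0$ be real, and suppose first that $\omega\le\omega_1$. Since $K_0\ge1$, the function $K_0-\lambda X$ is nonincreasing. At $X_2=\min\{x_*,\frac12\log\lambda\}$ we have $X_2\gtrsim L_*$, and $K_0(X_2)\lesssim\lambda^{3/4}$ by \eqref{Kb}. For large $R_0$ it follows that
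\[
\lambda x_*-K_0(x_*)\ge\lambda X_2-K_0(X_2)\gtrsim\Lambda L_* .
\]
By (iii), $|\log(D/D^\infty)|\gtrsim\omega$ if $\omega_1$ is small enough.

Suppose next that $\omega\ge1/\omega_1$. For real $\lambda\ge R_0$ we have $\mu_+x_*\ge\sigma/4$. Also $x_*\sqrt{q_+}\to\infty$ as $m\to0$. So the error in \eqref{large} is at most $\sigma/8$, and $|\log(D/D^\infty)|\gtrsim\sigma\gtrsim\omega$.

Taking $\lambda=R$ proves (ii) unless $\omega_1<\omega(R)<1/\omega_1$. In that case we take $\lambda\in[R_0,R]$ with $\omega(\lambda)=\omega_1$. Such a point exists because $\omega(R_0)\le\omega_1$ for small $m$. This completes the proof of Theorem \ref{main}. \qed

\subsection{Convergence to $D^0$}

\begin{proof}[Proof of Corollary \ref{C2}]
Here constants may depend on $\gamma$ and on the compact set. For small $v$, \eqref{Kgrow} gives $K_0=O(\log(1/v))$. Hence
\[
\partial_X\log V_0=O(v\log(1/v)),\qquad \partial_X(K_0+\lambda\log v)=O(v\log^2v).
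\]
The first relation gives $D^\infty=D^0(1+O(v_+\log v_+))$. The second shows that $K_0+\lambda\log v$ is within $O(v\log^2v)$ of its limit at $v=0$. To find this limit we use \cite[15.8.10]{DLMF}: as $v\to0$,
\[
F(a_1,a_2;a_1+a_2;1-v)=\frac{\Gamma(a_1+a_2)}{\Gamma(a_1)\Gamma(a_2)}\big(-\log v+2\psi(1)-\psi(a_1)-\psi(a_2)\big)+o(1).
\]
With \eqref{V0} and $\psi(\nu+1)+\psi(\nu-1)=2\psi(\nu)-1/\lambda$, we obtain
\[
K_0(x_*)-\lambda x_*=1-2\lambda(\psi(\nu)-\psi(1))+O(v_+\log^2v_+).
\]
Finally, $v_+\kappa_+^2=q_++\lambda+\mu_+=\gamma+\lambda+O(\sqrt{v_+})$. Now apply Theorem \ref{main}(iii).
\end{proof}

\section{Discussion and open problems}

Corollary \ref{C2} is consistent with two numerical observations in \cite{HLZ}. The absolute errors tabulated there for $v_+=10^{-3},10^{-4},10^{-5}$ fall by a factor close to $\sqrt{10}$ at each step. The computed contours also depend only weakly on $\gamma$. In our formula, $\gamma$ enters the first correction only through $(\gamma+\lambda)^{-1/2}$, which varies little for $|\lambda|=10$ and $1\le\gamma\le3$.

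We have not computed the absolute constants. Where $\omega$ is not small and $\gamma\ne1$, we determine $D$ only up to a bounded factor. Lemma \ref{cone} uses only the monotonicity and convexity of the pressure, so it is natural to ask for a version of Theorem \ref{uniform} for general convex laws. Our results do not address the full gas equations or multidimensional perturbations, for which we know of no comparable invariant cone.

\appendix

\section{Proofs of preliminary estimates}\label{appA}

\begin{proof}[Proof of Proposition \ref{P1}]
(a) The number $1-h$ is the mean over $[v,1]$ of the decreasing convex function $c^2$. So $1-h\le(c^2+c_-^2)/2\le c^2$. With $v=e^{-t}$,
\[
1-h=a\,v^{-(\gamma+1)/2}\,\frac{\sinh(\gamma t/2)}{\sinh(t/2)} .
\]
The quotient is nondecreasing in $t$, and $h=0$ at $v_+$. Hence $1-h\le r$.

(f) At $v=1$, the inequality $1-h\le r$ gives $c_-\le m$. Also $M^2=v_+^{-\gamma}/q_+\le e^{\gamma(1-v_+)/v_+}\le e^{1/m^2}$.

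(d) For $x\ge0$ we have $r'/r=\frac{\gamma+1}2(1-v)h\ge\beta h$. If $v_+\le1/2$, the integral bound follows from $h\,dx=-dv/(v(1-v))$ and $1-v\ge1/4$. If $v_+\ge1/2$, it follows from $x_*\le\log3$.

(e) We have $v_+^{2\gamma}\le v_+^{\gamma+1}\le m^2\le1/4$. So $q_+\asymp\gamma(1-v_+)\asymp\beta$. Next, $vr=v_+(v_+/v)^{(\gamma-1)/2}$. For $\gamma\le3$ this is at most $v_+\le3m^2$. For $\gamma\ge3$ it is at most $v_+\sqrt r$, and $\int_0^\infty\sqrt r\,h\,dx\le2/\beta$ by (d).

(c) The mean of $c^2$ over $[v_+,1]$ is $1$. Comparing $c^2$ with its tangent line at $v=1$ gives $(1-\delta)(1+2\beta)\le1$. If $\delta\le1/3$, then $1-v_+\le2\beta\le3\delta/2\le1/2$. Therefore $c_+^2/c_-^2=v_+^{-\gamma-1}\le e^{8\beta}\le e^{6\delta}$. It also follows that $1-v_+\le3\delta$ for every $\delta$.

(b) Jensen's inequality gives $c(0)\le1$. If $m\le1/2$, then $v_+/v(0)\le e^{-(1-v_+)/2}$ and (e) give
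\[
\frac{c(0)}m=\frac{q_+}{v(0)}\Big(\frac{v_+}{v(0)}\Big)^{(\gamma-1)/2}\le2q_+e^{1/2-\beta}\lesssim1 .
\]
For $x\le0$, (a) gives $h\ge\delta/2$, so $(\log(1-v))'=vh\ge\delta/4$. By convexity,
\[
q-q_-\le c^2-c_-^2\le\delta\,\frac{1-v}{1-v(0)} .
\]
Together with $1-v_+\le3\delta$, this proves (b).
\end{proof}

\begin{proof}[Proof of Proposition \ref{P2}]
Write $s=\lambda+\mu$. Then \eqref{char} vanishes when $vs^2-\mu^2s-\mu^2q=0$. If $\mu\ne0$ is imaginary, this forces $\Re s<0$, which is impossible. Also $P(0)\ne0$. So the number of roots in each open half-plane does not depend on $\lambda$. For $\lambda>0$,
\[
P(\mu)=\mu^3+(\lambda+q-v)\mu^2-2v\lambda\mu-v\lambda^2
\]
has one positive root. The other two have positive product and negative sum. This gives the count of eigenvalues.

Since $\kappa=s/\mu$, we have $\kappa^2=c^2+s/v$, and \eqref{kap} follows. As $\Re\kappa^2\ge c^2$ and $\kappa>0$ for $\lambda>0$, continuity gives $|\arg\kappa|\le\pi/4$ and $\Re\kappa\ge c$.

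Let $\Im\lambda>0$. Then $\mu$ is not real, since otherwise $s$ and $\lambda$ would be real. As $\mu\sim\sqrt{\lambda v}$ for large $\lambda$, we get $\Im\mu>0$. Hence $\Im\kappa\ge0$, and $\kappa-1=\lambda/\mu$ shows that
\[
0\le\arg\mu\le\arg\lambda\le\pi/2 .
\]
Therefore $\Re\kappa\ge1$, and $b:=\mu^2/(\lambda v)=\tau/(\kappa-1)^2$ has $\Re b\ge0$. Conjugation and continuity extend these conclusions to $\Im\lambda\le0$.

Next, $|\tau|=|\kappa^2-c^2|\,|\kappa-1|/|\kappa|\le|\kappa|^2$. If $|\kappa|\ge2$, then $|\kappa|^2\le c^2+2|\tau|$. This completes the proof of \eqref{sector}.

The bounds on the arguments give $|2\kappa+b|\gtrsim k+|b|$. Differentiating \eqref{kap}, we find
\[
v(2\kappa+b)\,d\kappa=dq-\kappa^2dv,\qquad d\mu=-vb\,d\kappa .
\]
Moreover $|b/(2\kappa+b)|\lesssim(1+|\tau|)k^{-3}$. This is clear for $k\le4$, and for $k\ge4$ it follows from $|\kappa-1|\gtrsim k$. This proves \eqref{dmu}.

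Along the profile, $k^2/c^2=1+c^{-2}+|\lambda|/q$ decreases, so $r\le k/k_+$. Also
\[
\kappa'=\frac{(\gamma c^2+\kappa^2)g}{2\kappa+b},\qquad k'=\frac{((\gamma+1)c^2+|\tau|)g}{2k}.
\]
If $c^2+|\tau|\ge1/2$, then $|\kappa'|\lesssim k'$ at once. Otherwise $k\le2$ and $|\kappa^2-c^2|\ge1/2$. So $|\kappa-1|\lesssim|\tau|$ and $|b|\gtrsim1/|\tau|$, and the same bound holds.

The first estimate in \eqref{mutail} follows from \eqref{dmu} and Proposition \ref{P1}(b). For the second, integrate \eqref{dmu} from $(v,q)$ to $(v_+,q)$ and then to $(v_+,q_+)$. This gives
\[
|\mu-\mu_+|\lesssim\sqrt\Lambda\,(\sqrt v-\sqrt{v_+})+\sqrt{\Lambda v_+}\,\big(1-\sqrt{q/q_+}\big)
\lesssim\sqrt{\Lambda v}\,(1-r)\le\sqrt{\Lambda v}\,h .\qedhere
\]
\end{proof}

\section{The isothermal Evans function}\label{appB}

\begin{proof}[Proof of Theorem \ref{iso}]
For $\gamma=1$ we have $a=v_+$, $\delta=1-v_+$, and $v=(1+v_+t)/(1+t)$ with $t=e^{\delta x}$. Put $\Xi=U-V$, so that $\Xi'=\lambda V$. Since $v-q-g=2v-1-v_+$, system \eqref{sys} becomes
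\[
\Xi'''+(\lambda+1+v_+)\Xi''=v\,(2\Xi''+2\lambda\Xi'+\lambda^2\Xi).
\]
Multiplying by $1+t$ gives
\[
P_-(\partial_x)\Xi+t\,P_+(\partial_x)\Xi=0,
\]
where $P_\pm$ are the polynomials \eqref{char} at the endstates. This is the generalized hypergeometric equation. The solution with $V\sim e^{\mu_-x}$ is
\[
\Xi=\frac\lambda{\mu_-}\,t^{\alpha_1^-}\,{}_3F_2(a_1,a_2,a_3;b_2,b_3;-t),\qquad
a_j=\alpha_1^--\alpha_j^+,\quad b_j=1+\alpha_1^--\alpha_j^- .
\]
Suppose that no two of the $a_j$ differ by an integer. By the connection formula \cite[16.8.8]{DLMF}, the function ${}_3F_2$ is then a linear combination of three series $t^{-a_j}(1+O(1/t))$ at $t=\infty$. The coefficient of the dominant one, $j=1$, is
\[
H=\prod_{j=2,3}\frac{\Gamma(b_j)\,\Gamma(a_j-a_1)}{\Gamma(a_j)\,\Gamma(b_j-a_1)} .
\]
Thus $V\sim(\mu_+/\mu_-)He^{\mu_+x}$. Pairing the right and left eigenvectors in \eqref{Ddef} gives
\[
D=\frac{\mu_+}{\mu_-}\,\frac{N_+}{\kappa_+-1}\,H,\qquad N_+=2\kappa_+-1-\frac{c_+^2}{\kappa_+^2}.
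\]
By \eqref{char} and \eqref{kap},
\[
v_+\mu_+\kappa_+N_+=P_+'(\mu_+)=\delta^2(a_2-a_1)(a_3-a_1).
\]
The identity $\Gamma(1+y)=y\Gamma(y)$ now gives the stated formula. The excluded values of $\lambda$ form a nowhere dense set, so the formula extends to them by continuity.
\end{proof}

\end{document}
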